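\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{GammaII}{Gamma conjecture II}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\Db}{\mathcal{D}^b_{\rm coh}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Eff}{\operatorname{Eff}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

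\title{Gamma conjecture II for del Pezzo surfaces via blowing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gamma conjecture II of Galkin, Golyshev and Iritani predicts that the asymptotically exponential flat sections of the Dubrovin connection of a Fano manifold come from a full exceptional collection. Hu, Ke, Li and Su recently proved it for del Pezzo surfaces. We give a short proof of their theorem by induction on the number of blown-up points. For the contraction $\pi\colon Y\to X$ of an exceptional curve, we show that the flat section attached to a class $V\in K(Y)$ degenerates to the one attached to $R\pi_*V$ as the quantum parameter of the curve tends to infinity. A Gronwall estimate then matches the asymptotic basis of $Y$ with Orlov's exceptional collection. The argument is the same for every blow-up, and it uses neither Gamma conjecture I nor any positivity of the quantum product.
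\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dubrovin's conjecture \cite{Dub98} relates the quantum cohomology of a Fano manifold $X$ to exceptional collections in the derived category $\Db(X)$. Galkin, Golyshev and Iritani \cite{GGI16} made its quantitative part precise as Gamma conjecture II; see also \cite{CDG24}.

The conjecture compares two descriptions of the flat sections of the Dubrovin connection. At the regular singular point $z=\infty$, Iritani's $\hG$-integral structure \cite{Iri09} attaches a flat section $\cZ_X(V)$ to each class $V$ in the topological $K$-group $K(X)$. At the irregular singular point $z=0$, flat sections are distinguished by their growth. Let $\bft\in H^*(X)$ be a point where the big quantum product converges and is semisimple. Let $\Psi_1,\dots,\Psi_s$ be the normalized idempotents, and $u_1,\dots,u_s$ the corresponding eigenvalues of multiplication by the Euler vector field. A phase $\phi\in\bR$ is \emph{admissible} if no nonzero $u_i-u_j$ is parallel to $e^{\ii\phi}$. In that case there is a unique basis $y_1,\dots,y_s$ of flat sections such that, for some $\varepsilon>0$,
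\begin{equation}\label{eq:asymp}
e^{u_i/z}\,y_i(\bft,z)\longrightarrow\Psi_i\quad\text{as }z\to0\text{ with }|\arg z-\phi|<\tfrac{\pi}{2}+\varepsilon
\end{equation}
\cite[Proposition 2.5.1]{GGI16}. We call it the \emph{asymptotic basis}, and number it so that $\Im(e^{-\ii\phi}u_i)$ is non-increasing in $i$.

\begin{GammaII}[{\cite[Conjecture 4.6.1]{GGI16}}]
Suppose that $X$ has convergent, generically semisimple big quantum cohomology and that $\Db(X)$ has a full exceptional collection. Then for every semisimple point $\bft$ and admissible phase $\phi$, some full exceptional collection $(F_1,\dots,F_s)$ satisfies $y_i=\cZ_X(F_i)$ for all $i$.
\end{GammaII}

The known cases include projective spaces and Grassmannians \cite{GGI16}, toric Fano manifolds \cite{FZ19}, quadrics \cite{HK23} and Milnor hypersurfaces \cite{HKLSo26}. Let $X_r$ ($0\le r\le8$) be the blow-up of $\bP^2$ at $r$ points in general position. The conjecture for these surfaces was proved by Hu, Ke, Li and Su \cite{HKLS26}. They start from Gamma conjecture I for $X_r$ \cite{HKLY21} and transport it across the K\"ahler moduli space by their global Gamma-I theorem. This requires a simple rightmost eigenvalue along the whole path, which they obtain from the Perron--Frobenius theorem and entrywise estimates depending on $r$. They then produce the other flat sections by following the eigenvalues along loops.

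We prove the same theorem by comparing $X_r$ directly with $X_{r-1}$. The comparison is the following statement, which is proved together with an estimate in \textbf{Theorem \ref{thm:limit}}.

\begin{thm}[Blowing down flat sections]\label{thm:intro-limit}
Let $\pi\colon Y=X_r\to X=X_{r-1}$ be the blow-down, with exceptional curve $E$. Let $\tau\in H^2(X)$ and $V\in K(Y)$. If $z$ is fixed and $q\to\infty$ along a ray with $|\arg(q/z)+\pi|<\frac\pi2$, then
\[
\pi_*\,\cZ_Y(V)(\pi^*\tau-E\log q,\,z)\longrightarrow\cZ_X(R\pi_*V)(\tau,z).
\]
\end{thm}

From it we deduce the theorem of \cite{HKLS26}.

\begin{thm}\label{thm:main}
Every del Pezzo surface satisfies Gamma conjecture II.
\end{thm}

As in \cite{HKLS26}, Dubrovin's conjecture for these surfaces follows by \cite[Proposition 4.6.6]{GGI16}. The collection we find is the one given by Orlov's blow-up formula, which exists on any iterated blow-up. So the following corollary of \cite{HKLS26} no longer requires a classification of exceptional bases.

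\begin{coro}\label{cor:Sr}
Every surface obtained from $\bP^2$ by at most eight successive point blow-ups satisfies Gamma conjecture II.
\end{coro}

The proof has three ingredients.
\begin{enumerate}
\item[i)] In the variable $q$, the flatness equation has constant coefficients up to an integrable error. Hence the limit in Theorem \ref{thm:intro-limit} exists, and passing to it raises the exponential growth rate at $z=0$ by at most $O(1/|q|)$.
\item[ii)] The limit can be identified after switching off all curve classes other than multiples of $E$. What remains is one Mellin--Barnes integral, whose residue is $\hG_Y/\hG_X$.
\item[iii)] The possible growth rates on $X$ form a finite set. So for large $|q|$, the map $R\pi_*$ kills one member of the asymptotic basis of $Y$ and sends the others to multiples of those of $X$. The Euler pairing then determines them all.
\end{enumerate}
Apart from the foundations of the conjecture, recalled in Section \ref{sec:review}, we quote only the case of projective spaces, Orlov's formula, and three basic properties of the Gromov--Witten invariants of $X_r$ from \cite{GP98}. No result of \cite{HKLS26} or \cite{HKLY21} is used.

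\begin{remark}
The limit $q\to\infty$ goes back to Bayer \cite{Bay04}, who used it to show that point blow-ups preserve semisimplicity. The splitting of the spectrum in this limit is studied in \cite{GS25}, and the formal splitting of the quantum $D$-module in \cite{Iri25}. Iritani proposed that the analytic splitting should be Orlov's \cite[Section 3]{Iri23}, and proved this for weak Fano toric blow-ups by mirror symmetry \cite{Iri20}.

Two works are closest to ours. Milanov and Xia \cite{MX24} expanded the second structure connection at the same boundary and showed that the sheaves $\cO_E(k)$ give reflection vectors; they left the pulled-back objects open. Shen and Shoemaker \cite{SS25} used Meijer $G$-functions to match Orlov's decomposition with asymptotics when only contracted curves are counted; see also \cite{AS18}. The integral in ii) is essentially the simplest case of their computation. Identifying solutions on a boundary stratum of the K\"ahler moduli space is familiar from work on crepant transformations \cite{CIT09}, and i) is a standard device of asymptotic integration \cite{Lev48}. What we add is Theorem \ref{thm:limit}, which holds with all curve classes present and so controls the pulled-back objects.
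\end{remark}

Section \ref{sec:review} fixes notation and reduces the conjecture to one point of $H^2(X)$. Section \ref{sec:limit} proves Theorem \ref{thm:intro-limit}, and Section \ref{sec:delPezzo} proves Theorem \ref{thm:main} and Corollary \ref{cor:Sr}. The Mellin--Barnes integral is treated in Section \ref{sec:model}. Section \ref{sec:global} is not needed for these results; it shows that the argument with growth rates also gives the global Gamma-I theorem of \cite{HKLS26} in a few lines.

\section{Review of Gamma conjecture II}\label{sec:review}

In this section $X$ is a Fano manifold of dimension $n$ without odd cohomology. Cohomology has complex coefficients, $(\cdot,\cdot)$ is the Poincar\'e pairing, and $K(X)_\bC=K(X)\otimes\bC$. Products and exponentials of classes are taken with the cup product unless $\star$ is written. References are \cite[Section 2]{Iri09} and \cite[Section 2]{GGI16}.

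\subsection{Dubrovin connection and $\hG$-integral structure}

For $\tau\in H^2(X)$ the small quantum product is given by the finite sum
\[
(a\star_\tau b,c)=\sum_{d\in\Eff(X)}\langle a,b,c\rangle_d\,e^{\tau\cdot d}.
\]
Let $\mu$ act on $H^{2p}(X)$ by $p-\frac n2$, and let $z$ range over the universal cover of $\bC^\times$. Over $H^2(X)$, a flat section $y(\tau,z)$ is a solution of
\begin{equation}\label{eq:flat}
z\,\partial_\alpha y=-\alpha\star_\tau y\quad(\alpha\in H^2(X)),\qquad
z\,\partial_zy=\tfrac1z\,c_1(X)\star_\tau y-\mu y .
\end{equation}
Givental's fundamental solution of the first equation has the form
\begin{equation}\label{eq:L}
L_X(\tau,z)=\Big(1+\sum_{d\in\Eff(X)\setminus\{0\}}L_d(z)\,e^{\tau\cdot d}\Big)e^{-\tau/z},
\end{equation}
with $L_d(z)$ endomorphisms of $H^*(X)$. The coefficients of \eqref{eq:flat} are entire in $\tau$, so the series is the Laurent expansion of a holomorphic function on the torus $H^2(X)/2\pi\ii H^2(X,\bZ)$. It therefore converges absolutely and locally uniformly.

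Let $\hG_X=\prod_i\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of $X$, and let $\Ch(V)=\sum_p(2\pi\ii)^p\operatorname{ch}_p(V)$. The formula
\begin{equation}\label{eq:Z}
\cZ_X(V)(\tau,z)=(2\pi)^{-n/2}\,L_X(\tau,z)\,z^{-\mu}z^{c_1(X)}\,\hG_X\Ch(V)
\end{equation}
defines an isomorphism from $K(X)_\bC$ onto the space of flat sections. It recovers the Euler pairing, extended bilinearly:
\begin{equation}\label{eq:chi}
\big(\cZ_X(V)(\tau,e^{-\pi\ii}z),\,\cZ_X(W)(\tau,z)\big)=\chi(V,W).
\end{equation}
We shall often use that $z^{-\mu}\circ(\alpha\,\cup)=z^{-1}(\alpha\,\cup)\circ z^{-\mu}$ for $\alpha\in H^2(X)$.

\subsection{Reduction to one point of $H^2(X)$}

We quote three facts.
\begin{enumerate}
\item[(F1)] The genus-zero potential of a del Pezzo surface converges absolutely near the large radius limit \cite[Corollary 5.9]{Iri07}.
\item[(F2)] The asymptotic bases for any two choices of semisimple point and admissible phase are related by mutations and sign changes. These operations lift to full exceptional collections, so it suffices to verify Gamma conjecture II for one choice \cite[Remark 4.6.3]{GGI16}, \cite[Remark 4.13]{GI19}.
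\item[(F3)] Gamma conjecture II holds for projective spaces \cite[Section 5]{GGI16}.
\end{enumerate}
The next lemma allows us to make the choice in (F2) anywhere in $H^2(X)$.

\begin{lemma}\label{lem:conv}
If the potential of $X$ converges absolutely near the large radius limit, then it does so on a neighborhood of $H^2(X)$ in $H^*(X)$.
\end{lemma}

\begin{proof}
Apart from a cubic polynomial, the potential is a series in monomials $e^{\tau\cdot d}\prod t_i^{k_i}$, where $t_i$ is the coordinate of a class of degree $2p_i\ge4$ and $\sum k_i(p_i-1)=c_1(X)\cdot d+n-3$. The substitution $\tau\mapsto\tau+c_1(X)\log\epsilon$, $t_i\mapsto\epsilon^{1-p_i}t_i$ multiplies every monomial by $\epsilon^{3-n}$. Suppose that the series converges absolutely at a real $\tau_0$ for small $t_i$. Given a bounded set of $\tau$, choose $\epsilon>0$ so that $\tau_0-\Re\tau-c_1(X)\log\epsilon$ is ample on this set. Then, for small $t_i$, the series converges absolutely at $\tau+c_1(X)\log\epsilon$, and hence at $\tau$.
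\end{proof}

\begin{definition}
A pair $(\tau,\phi)\in H^2(X)\times\bR$ is \textbf{tame} if the eigenvalues of $c_1(X)\star_\tau$, listed with multiplicity, can be numbered so that
\[
\Im(e^{-\ii\phi}u_1)>\dots>\Im(e^{-\ii\phi}u_s).
\]
Then $\star_\tau$ is semisimple and $\phi$ is admissible. The \textbf{asymptotic classes} at $(\tau,\phi)$ are the elements $A_1,\dots,A_s\in K(X)_\bC$ with $\cZ_X(A_i)=y_i$. We say that $X$ \textbf{satisfies Gamma-II at} $(\tau,\phi)$ if they are, in this order, the classes of a full exceptional collection.
\end{definition}

Like $\Psi_i$, the class $A_i$ is defined up to sign. This does not matter, since shifting an object changes the sign of its class. By (F1), (F2) and Lemma \ref{lem:conv}, \emph{a del Pezzo surface satisfies Gamma conjecture II as soon as it satisfies Gamma-II at one tame pair}.

On the ray $\arg z=\phi+\frac\pi2$, equations \eqref{eq:asymp} and \eqref{eq:chi} give $\chi(A_i,A_j)=e^{(u_i-u_j)/z}(\delta_{ij}+o(1))$. Letting $z\to0$, we obtain the usual relations
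\begin{equation}\label{eq:semiorth}
\chi(A_i,A_i)=1,\qquad\chi(A_i,A_j)=0\quad(i>j).
\end{equation}

\section{Flat sections under blowing down}\label{sec:limit}

Let $\pi\colon Y=X_r\to X=X_{r-1}$ with $1\le r\le8$, and let $E$ be the exceptional curve. We regard $H^*(X)$ as a subring of $H^*(Y)$ through $\pi^*$, so that
\[
H^*(Y)=H^*(X)\oplus\bC E,\qquad E^2=-[pt],\qquad E\cup H^{>0}(X)=0 .
\]
The first projection is $\pi_*$. Let $P=1-\pi_*$ be the second, and let $N=E\,\cup$. Then
\begin{equation}\label{eq:PN}
PN+NP=N,\qquad PNP=0,
\end{equation}
and both $P$ and $N$ commute with cup product by elements of $H^*(X)$. We fix a Hermitian norm for which the two summands are orthogonal. Put $\kappa=c_1(X)$, so that $c_1(Y)=\kappa-E$.

In $K$-theory we have $\cO_E(-1)=\cO(E)-\cO$ and
\begin{equation}\label{eq:K}
K(Y)=\pi^*K(X)\oplus\bZ\,\cO_E(-1),\qquad R\pi_*\pi^*=\mathrm{id},\qquad R\pi_*\cO_E(-1)=0 .
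\end{equation}

\subsection{Small quantum cohomology of the blow-up}

Fix $\tau\in H^2(X)$ and set
\[
\tau_t=\tau+\kappa\log t\in H^2(X),\qquad\sigma=\tau_t-E\log q\in H^2(Y).
\]
A curve class $d$ has weight $e^{\sigma\cdot d}=e^{\tau\cdot d}\,t^{\kappa\cdot d}\,q^{-E\cdot d}$. Since $\kappa$ is ample on $X$, we have $\kappa\cdot d\ge0$ for all $d\in\Eff(Y)$, with equality only for multiples of $E$. In particular the product $\star_\sigma$ of $Y$ is polynomial in $t$ and makes sense at $t=0$. We write $\star^X$ for the product of $X$.

\begin{lemma}\label{lem:product}
Let $T=1+(NP-PN)/q$. The following hold as $q\to\infty$, uniformly for $|t|\le2$.
\begin{enumerate}
\item $\kappa\star_\sigma=(\kappa\star^X_{\tau_t})\,\pi_*+O(1/q)$ and $E\star_\sigma=qP+N+O(1/q)$. At $t=0$ we have exactly $E\star_\sigma=qP+N$.
\item $T^{-1}(E\star_\sigma)T=qP+O(1/q)$.
\item Suppose that $\kappa\star^X_\tau$ has simple eigenvalues $u_1,\dots,u_s$. Then at $t=1$ the eigenvalues of $c_1(Y)\star_\sigma$ are $\tilde u_0=-q+O(1/q)$ and $\tilde u_i=u_i+O(1/q)$ for $1\le i\le s$.
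\end{enumerate}
\end{lemma}

\begin{proof}
By the divisor and fundamental class axioms, the three-point invariants of degree $d\ne0$ are determined by the number $I_d=\langle[pt]^{c_1\cdot d-1}\rangle_d$. By \cite[Lemma 3.3 and Theorem 3.6, (P1), (P2), (P4)]{GP98}:
\begin{itemize}
\item $I_E(Y)=1$;
\item $I_d(Y)=0$ if $E\cdot d<0$ and $d\ne E$;
\item $I_d(Y)=I_{\pi_*d}(X)$ if $E\cdot d=0$.
\end{itemize}
The class $E$ contributes nothing to $\kappa\star_\sigma$, and it contributes $qP$ to $E\star_\sigma$ because $\langle E,E,E\rangle_E=-1=(E,E)$. If $d\ne0$ and $E\cdot d=0$, every invariant with an insertion $E$ vanishes. So these classes, together with $d=0$, contribute $(\kappa\star^X_{\tau_t})\pi_*$ to $\kappa\star_\sigma$ and $N$ to $E\star_\sigma$. The finitely many remaining terms have $E\cdot d>0$, and their weights are divisible by $t/q$. This proves (1).

By \eqref{eq:PN}, both $(qP+N)T$ and $T\,qP$ equal $qP+NP+O(1/q)$, which gives (2). At $t=1$ it follows that
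\[
T^{-1}\big(c_1(Y)\star_\sigma\big)T=(\kappa\star^X_\tau)\pi_*-qP+O(1/q).
\]
The main term is diagonal in a basis independent of $q$, so (3) follows from Gershgorin's circle theorem.
\end{proof}

\subsection{The limit $q\to\infty$}

We need one explicit solution of the flatness equation at $t=0$. Its construction is postponed to Section \ref{sec:model}.

\begin{prop}\label{prop:model}
The equation $w\,\partial_wS=(wP+N)S$ has an $H^*(Y)$-valued solution on the sector $|\arg w|<\frac{3\pi}2$ such that, along every ray in this sector,
\[
S(w)\to1\quad(w\to\infty),\qquad\hG_X\,S(w)-w^E\,\hG_Y\to0\quad(w\to0).
\]
\end{prop}

\begin{thm}\label{thm:limit}
There are constants $C,x_0>0$, depending only on $\tau$, with the following property. Let $V\in K(Y)_\bC$, $\theta\in\bR$ and $|\arg z-\theta|<\frac\pi2$. For $x>0$ put $\log q=\log x+\ii(\theta-\pi)$. Then
\begin{equation}\label{eq:limit}
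\lim_{x\to\infty}\pi_*\,\cZ_Y(V)(\tau-E\log q,z)=\cZ_X(R\pi_*V)(\tau,z),
\end{equation}
and for every $x\ge x_0$,
\begin{equation}\label{eq:estimate}
\|\cZ_X(R\pi_*V)(\tau,z)\|\le2\,e^{C(1+|z|^{-1})/x}\,\|\cZ_Y(V)(\tau-E\log q,z)\| .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: existence of the limit.} For $|t|\le2$, consider any solution $y$ of the flatness equation in the direction of $q$,
\begin{equation}\label{eq:q}
z\,q\partial_qy=E\star_\sigma y .
\end{equation}
Choose $x_0$ so that $\|T^{-1}\|\le2$ for $x\ge x_0$. By Lemma \ref{lem:product}(2) and $\partial_xT=O(x^{-2})$, the vector $\tilde y=T^{-1}y$ satisfies
\[
\partial_x\tilde y=\frac{q}{xz}\,P\tilde y+R\,\tilde y,\qquad\|R\|\le C(1+|z|^{-1})\,x^{-2}\quad(x\ge x_0),
\]
where $C$ does not depend on $t$, $\theta$ or $z$. Since $\Re(q/z)<0$ and $P$ is an orthogonal projection, $\partial_x\|\tilde y\|^2\le2\|R\|\,\|\tilde y\|^2$. Hence
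\[
\|\tilde y(x')\|\le e^{C(1+|z|^{-1})/x}\,\|\tilde y(x)\|\qquad(x'\ge x\ge x_0).
\]
Thus $\tilde y$ and $y$ are bounded, and $\partial_x\pi_*\tilde y=\pi_*(R\tilde y)=O(x^{-2})$. So the limit $y^\infty=\lim\pi_*\tilde y=\lim\pi_*y$ exists, and
\[
\|y^\infty\|\le2\,e^{C(1+|z|^{-1})/x}\,\|y(x)\|\qquad(x\ge x_0).
\]
For fixed $z$, the convergence is uniform in $t$ as long as the initial values $y(x_0)$ stay bounded. The last inequality shows that \eqref{eq:estimate} follows from \eqref{eq:limit}.

\smallskip
\emph{Step 2: reduction to $t=0$.} Fix $z$ and put $v=\frac1{2\pi}z^{-\mu}z^{\kappa-E}\,\hG_Y\Ch(V)$, so that $\cZ_Y(V)=L_Yv$. By \eqref{eq:L}, the operator
\[
\Phi(t,q):=L_Y(\sigma,z)\,t^{\kappa/z}=\Big(1+\sum_{d\ne0}L_d(z)\,e^{\tau\cdot d}\,t^{\kappa\cdot d}\,q^{-E\cdot d}\Big)e^{-\tau/z}q^{E/z}
\]
is entire in $t$, and it solves \eqref{eq:q} for every $t$. By Step 1, $\pi_*\Phi(t,q)$ converges uniformly on $|t|<2$ to a holomorphic function $\Phi^\infty(t)$.

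The section $y=L_Y(\sigma,z)v=\Phi\,t^{-\kappa/z}v$ also satisfies $z\,t\partial_ty=-\kappa\star_\sigma y$. Apply $\pi_*$ and let $x\to\infty$. The convergence is locally uniform in $\log t$, so it commutes with $t\partial_t$. Since $y$ stays bounded, Lemma \ref{lem:product}(1) gives
\[
z\,t\partial_ty^\infty=-\kappa\star^X_{\tau_t}y^\infty .
\]
A fundamental solution of this equation is $L_X(\tau_t,z)$. Therefore
\[
y^\infty=\Phi^\infty(t)\,t^{-\kappa/z}v=L_X(\tau_t,z)\,v'
\]
for some $v'\in H^*(X)$ independent of $t$. Both expressions are polynomials in $\log t$ with coefficients holomorphic at $t=0$. Comparing the coefficients of $t^0(\log t)^0$ gives $\Phi^\infty(0)v=e^{-\tau/z}v'$. Hence \eqref{eq:limit} will follow, on setting $t=1$, from
\begin{equation}\label{eq:goal}
\Phi^\infty(0)\,v=\tfrac1{2\pi}\,e^{-\tau/z}z^{-\mu}z^{\kappa}\,\hG_X\Ch(R\pi_*V).
\end{equation}

\smallskip
\emph{Step 3: the case $t=0$.} By \eqref{eq:K} and linearity, we may assume that $V=\pi^*W\otimes\cO(kE)$ with $k\in\{0,1\}$. Then $R\pi_*V=W$. Put
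\[
\log w=\log q-\log z+2\pi\ii k,\qquad\beta=\tfrac1{2\pi}\,e^{-\tau}z^\kappa\Ch(W)\in H^*(X).
\]
We have $|\arg w-(2k-1)\pi|<\frac\pi2$, so $w$ moves on a ray in the sector of Proposition \ref{prop:model}. Define
\[
y(q)=z^{-\mu}\big(\beta\,\hG_X\,S(w)\big).
\]
Cup product by $\beta\,\hG_X$ commutes with $P$ and $N$, and $z^{-\mu}(wP+N)=z^{-1}(qP+N)z^{-\mu}$. So $y$ solves \eqref{eq:q} at $t=0$. As $q\to0$,
\[
y(q)=z^{-\mu}\big(\beta\,w^E\,\hG_Y\big)+o(1)=e^{-\tau/z}q^{E/z}v+o(1).
\]
On the other hand, $\Phi(0,q)=(1+O(q))\,e^{-\tau/z}q^{E/z}$ is a fundamental solution of the same equation, so $y=\Phi(0,q)v''$ for some $v''$. Then $q^{E/z}(v-v'')$ is a polynomial in $\log q$ that tends to $0$ with $q$, and therefore $v''=v$. Letting $q\to\infty$, we get $\Phi^\infty(0)v=z^{-\mu}(\beta\,\hG_X)$. This is \eqref{eq:goal}.
\end{proof}

\section{Gamma conjecture II for del Pezzo surfaces}\label{sec:delPezzo}

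\subsection{The induction step}

We keep the notation of Section \ref{sec:limit}, and use the same letter for an object and its class. Orlov's formula \cite{Orl93} says that if $(F_1,\dots,F_s)$ is a full exceptional collection on a smooth projective surface, then
\begin{equation}\label{eq:Orlov}
\big(\cO_E(-1),\,\pi^*F_1,\dots,\pi^*F_s\big)
\end{equation}
is one on its blow-up at a point. Here $\pi^*$ is the derived pull-back.

\begin{prop}\label{prop:step}
Suppose that $X$ satisfies Gamma-II at a tame pair $(\tau,\phi)$, with collection $(F_1,\dots,F_s)$. Then for a suitable value of $\log q$ the pair $(\tau-E\log q,\phi)$ is tame for $Y$, and $Y$ satisfies Gamma-II there with the collection \eqref{eq:Orlov}.
\end{prop}

\begin{proof}
We measure growth along the two rays $\arg z=\phi_\pm:=\phi\pm(\frac\pi2-2\eta)$. On them $|e^{u/z}|=e^{\ell_\pm(u)/|z|}$, where $\ell_\pm(u)=\Re(e^{-\ii\phi_\pm}u)$. As $\eta\to0$ we have $\ell_\pm(u)\to\pm\Im(e^{-\ii\phi}u)$. So we can fix $\eta\in(0,\frac\pi4)$ and $\delta>0$ with
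\[
\ell_+(u_i-u_j)>2\delta\quad(i<j),\qquad\ell_-(u_i-u_j)>2\delta\quad(i>j).
\]
Take $\theta=\phi+\eta$ in Theorem \ref{thm:limit}. It applies on both rays, since $|\phi_\pm-\theta|<\frac\pi2$.

Let $x\to\infty$. By Lemma \ref{lem:product}(3), $\tilde u_i\to u_i$ for $i\ge1$, while $\tilde u_0=xe^{\ii\theta}+o(1)$. In particular $\Im(e^{-\ii\phi}\tilde u_0)$ and $\ell_\pm(\tilde u_0)$ tend to $+\infty$. We may therefore fix $x\ge\max(x_0,C/\delta)$ such that $(\tau-E\log q,\phi)$ is tame, with the order $\tilde u_0,\tilde u_1,\dots,\tilde u_s$, and
\begin{equation}\label{eq:gap}
\max_\pm\,\ell_\pm(\tilde u_i-u_j)>\delta\qquad(0\le i\le s,\ 1\le j\le s,\ i\ne j).
\end{equation}

Let $A_0,\dots,A_s\in K(Y)_\bC$ be the asymptotic classes at this pair, and write $R\pi_*A_i=\sum_{j=1}^sa_{ij}F_j$. As $z\to0$ along either ray, the vectors $e^{u_j/z}\cZ_X(F_j)(\tau,z)$ converge to a basis of $H^*(X)$. Combining this with \eqref{eq:estimate}, and with \eqref{eq:asymp} for $Y$, we find
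\[
|a_{ij}|\,e^{-\ell_\pm(u_j)/|z|}=O\big(\|\cZ_X(R\pi_*A_i)(\tau,z)\|\big)=O\big(e^{(\delta-\ell_\pm(\tilde u_i))/|z|}\big).
\]
By \eqref{eq:gap}, $a_{ij}=0$ whenever $i\ne j$. Thus \eqref{eq:K} gives constants $b_i$ with
\[
A_0=b_0\,\cO_E(-1),\qquad A_i=a_{ii}\,\pi^*F_i+b_i\,\cO_E(-1)\quad(i\ge1).
\]
Since \eqref{eq:Orlov} is exceptional, the relations \eqref{eq:semiorth} give successively
\[
1=\chi(A_0,A_0)=b_0^2,\qquad0=\chi(A_i,A_0)=b_ib_0,\qquad1=\chi(A_i,A_i)=a_{ii}^2 .
\]
Hence $A_0=\pm\cO_E(-1)$ and $A_i=\pm\pi^*F_i$ for $i\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $X_0=\bP^2$ the eigenvalues at $\tau=0$ are $3$ and $3e^{\pm2\pi\ii/3}$. So the pair $(0,0)$ is tame, and Gamma-II holds there by (F3). By Proposition \ref{prop:step} and induction, each $X_r$ with $r\le8$ satisfies Gamma-II at some tame pair. As explained in Section \ref{sec:review}, this proves the conjecture for $X_r$.

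The only other del Pezzo surface is $\bP^1\times\bP^1$. Its small quantum product and its map $\cZ$ are the tensor products of those of the factors. Take $\phi=\frac\pi2$, and choose parameters on the two factors with eigenvalues $\pm4$ and $\pm2$. The resulting pair is tame, with the eigenvalues $\pm4\pm2$ ordered lexicographically. By (F3), its asymptotic classes are the exterior products of two full exceptional collections on $\bP^1$. In this order they form a full exceptional collection.
\end{proof}

\subsection{Iterated blow-ups of $\bP^2$}

\begin{proof}[Proof of Corollary \ref{cor:Sr}]
Let $S_r$ be an $r$-fold blow-up of $\bP^2$ with $r\le8$, and let $e_1,\dots,e_r$ be the total transforms of the exceptional curves. Applying \eqref{eq:Orlov} repeatedly to the collection $(F_1,F_2,F_3)$ on $\bP^2$ used above, we get a full exceptional collection on $S_r$. Its classes are $\cO(e_r)-\cO,\dots,\cO(e_1)-\cO$, followed by the pull-backs of $F_1,F_2,F_3$.

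Moving the centers deforms $S_r$ to $X_r$. This identifies the Gromov--Witten invariants, the Gamma classes and the topological $K$-groups with their Euler pairings. It carries the listed classes to the asymptotic classes found for $X_r$. The corollary now follows from (F2).
\end{proof}

\section{A Mellin--Barnes solution}\label{sec:model}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $\gamma$ be Euler's constant, and put
\[
G(\xi)=\Gamma(1+\xi)^2\,\Gamma(1-\xi)=\exp\big(-\gamma\xi+\tfrac32\zeta(2)\xi^2+O(\xi^3)\big).
\]
The Gamma class of a surface is $\exp\big(-\gamma c_1+\frac12\zeta(2)(c_1^2-2c_2)\big)$. Since $c_1(Y)=c_1(X)-E$ and $c_2(Y)=c_2(X)+[pt]=c_2(X)-E^2$, we obtain
\begin{equation}\label{eq:Gamma}
\hG_Y=\hG_X\,G(-E).
\end{equation}

For $k=0,1,2$ define, with the lines oriented upward,
\[
f_k^\pm(w)=\frac1{2\pi\ii}\int_{\Re\xi=\pm1/2}G(\xi)\,w^{-\xi}\,\frac{d\xi}{\xi^{k+1}} .
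\]
On the strip $|\Re\xi|\le\frac12$ the function $G$ is holomorphic, and it is $O\big((1+|\xi|)^2e^{-3\pi|\Im\xi|/2}\big)$ by Stirling's formula. So the integrals are holomorphic for $|\arg w|<\frac{3\pi}2$, and on each ray $|f_k^\pm(w)|$ is bounded by a constant times $|w|^{\mp1/2}$. By the residue theorem,
\begin{equation}\label{eq:res}
f_k^+-f_k^-=g_k,\qquad\text{where}\quad G(\xi)\,w^{-\xi}=\sum_{k\ge0}g_k\,\xi^k,\quad g_0=1 .
\end{equation}
Clearly $w\partial_wf_k^+=-f_{k-1}^+$ for $k=1,2$. Moreover $G(\xi+1)/(\xi+1)^2=-G(\xi)/\xi$, so the substitution $\xi\mapsto\xi+1$ gives $wf_1^+=-f_0^-=1-f_0^+$.

Now set $S=1-f_1^+E+f_2^+E^2$. Then
\[
w\partial_wS=f_0^+E-f_1^+E^2=-wf_1^+E+\big(E-f_1^+E^2\big)=wPS+NS .
\]
As $w\to\infty$ we have $f_k^+\to0$, so $S\to1$. As $w\to0$ we have $f_k^-\to0$, so \eqref{eq:res} gives
\[
S=1-g_1E+g_2E^2+o(1)=G(-E)\,w^E+o(1).
\]
Multiplying by $\hG_X$ and using \eqref{eq:Gamma} completes the proof.
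\end{proof}

\section{Global Gamma-I via growth rates}\label{sec:global}

Let $X$ be any Fano manifold as in Section \ref{sec:review}. Let $U\subset H^2(X)$ be a connected open set on which $c_1(X)\star_\tau$ has a simple eigenvalue $u(\tau)$ with $\Re u(\tau)>m(\tau)$, where $m(\tau)$ is the largest real part of the other eigenvalues. The flat sections $y$ for which $e^{u(\tau)/z}y(\tau,z)$ grows at most polynomially as $z\to+0$ form a line $\mathcal A(\tau)$ \cite[Remark 3.1.9]{GGI16}. In \cite{HKLS26}, $X$ is said to satisfy Gamma-I at $\tau$ if $\cZ_X(\cO)\in\mathcal A(\tau)$. Their global Gamma-I theorem is the second assertion below.

\begin{prop}
The line $\mathcal A(\tau)$ does not depend on $\tau\in U$. In particular, Gamma-I holds either everywhere or nowhere on $U$.
\end{prop}

\begin{proof}
We use Perron's theorem on systems $y'=(-M+B(x))y$ with $B(x)\to0$ as $x\to+\infty$ (see \cite[Chapter X, Section 11]{Har64}). It says that every nonzero solution has a decay rate $h=-\lim x^{-1}\log\|y\|$, which is the real part of an eigenvalue of $M$. Moreover, the solutions with $h\ge a$, together with $0$, form a space whose dimension is the number of eigenvalues with real part at least $a$.

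With $x=1/z$, the second equation in \eqref{eq:flat} is such a system, with $M=c_1(X)\star_\tau$ and $B=\mu/x$. Let $y\ne0$ be a flat section, with decay rate $h(\tau)$. The solutions of rate at least $\Re u(\tau)$ form a line, which must be $\mathcal A(\tau)$. Therefore
\[
y\in\mathcal A(\tau)\iff h(\tau)\ge\Re u(\tau)\iff h(\tau)>m(\tau).
\]
By the first equation in \eqref{eq:flat} and Gronwall's inequality, on each small ball in $U$ there is a constant $c$ with $\|y(\tau',z)\|\le e^{c\|\tau'-\tau\|/z}\|y(\tau,z)\|$ for all $z>0$. So $h$ is continuous, as are $u$ and $m$. The set of $\tau\in U$ with $y\in\mathcal A(\tau)$ is thus both closed and open.
\end{proof}

\begin{thebibliography}{HKLSo26}

\bibitem[AS18]{AS18} P. Acosta and M. Shoemaker, \emph{Quantum cohomology of toric blowups and Landau--Ginzburg correspondences}, Algebr. Geom. \textbf{5} (2018), 239--263.

\bibitem[Bay04]{Bay04} A. Bayer, \emph{Semisimple quantum cohomology and blowups}, Int. Math. Res. Not. (2004), no. 40, 2069--2083.

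\bibitem[CIT09]{CIT09} T. Coates, H. Iritani and H.-H. Tseng, \emph{Wall-crossings in toric Gromov--Witten theory I: crepant examples}, Geom. Topol. \textbf{13} (2009), 2675--2744.

\bibitem[CDG24]{CDG24} G. Cotti, B. Dubrovin and D. Guzzetti, \emph{Helix structures in quantum cohomology of Fano varieties}, Lecture Notes in Math., Springer, 2024.

\bibitem[Dub98]{Dub98} B. Dubrovin, \emph{Geometry and analytic theory of Frobenius manifolds}, Proc. Int. Cong. Math. (Berlin, 1998), Vol. II, 315--326.

\bibitem[FZ19]{FZ19} B. Fang and P. Zhou, \emph{Gamma II for toric varieties from integrals on T-dual branes and homological mirror symmetry}, arXiv:1903.05300.

\bibitem[GGI16]{GGI16} S. Galkin, V. Golyshev and H. Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. \textbf{165} (2016), 2005--2077.

\bibitem[GI19]{GI19} S. Galkin and H. Iritani, \emph{Gamma conjecture via mirror symmetry}, Adv. Stud. Pure Math. \textbf{83} (2019), 55--115.

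\bibitem[GP98]{GP98} L. G\"ottsche and R. Pandharipande, \emph{The quantum cohomology of blow-ups of $\bP^2$ and enumerative geometry}, J. Differential Geom. \textbf{48} (1998), 61--90.

\bibitem[GS25]{GS25} \'A. Gyenge and S. Szab\'o, \emph{Blow-ups and the quantum spectrum of surfaces}, arXiv:2210.08939.

\bibitem[Har64]{Har64} P. Hartman, \emph{Ordinary differential equations}, Wiley, 1964.

\bibitem[HKLSo26]{HKLSo26} J. Hu, H.-Z. Ke, C. Li and J. Song, \emph{Gamma conjectures for Milnor hypersurfaces}, arXiv:2610.31150.

\bibitem[HKLS26]{HKLS26} J. Hu, H.-Z. Ke, C. Li and Z. Su, \emph{Gamma conjecture II via global Gamma-I}, arXiv:2606.07418.

\bibitem[HKLY21]{HKLY21} J. Hu, H.-Z. Ke, C. Li and T. Yang, \emph{Gamma conjecture I for del Pezzo surfaces}, Adv. Math. \textbf{386} (2021), 107797.

\bibitem[HK23]{HK23} X. Hu and H.-Z. Ke, \emph{Gamma conjecture II for quadrics}, Adv. Math. \textbf{425} (2023), 108983.

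\bibitem[Iri07]{Iri07} H. Iritani, \emph{Convergence of quantum cohomology by quantum Lefschetz}, J. Reine Angew. Math. \textbf{610} (2007), 29--69.

\bibitem[Iri09]{Iri09} H. Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. \textbf{222} (2009), 1016--1079.

\bibitem[Iri20]{Iri20} H. Iritani, \emph{Global mirrors and discrepant transformations for toric Deligne--Mumford stacks}, SIGMA \textbf{16} (2020), 032.

\bibitem[Iri23]{Iri23} H. Iritani, \emph{Gamma classes and quantum cohomology}, Proc. Int. Cong. Math. 2022, Vol. 4, 2552--2574.

\bibitem[Iri25]{Iri25} H. Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem[Lev48]{Lev48} N. Levinson, \emph{The asymptotic nature of solutions of linear systems of differential equations}, Duke Math. J. \textbf{15} (1948), 111--126.

\bibitem[MX24]{MX24} T. Milanov and X. Xia, \emph{Reflection vectors and quantum cohomology of blowups}, SIGMA \textbf{20} (2024), 029.

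\bibitem[Orl93]{Orl93} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem[SS25]{SS25} Y. Shen and M. Shoemaker, \emph{Quantum spectrum and Gamma structure for standard flips}, arXiv:2502.08762.

\end{thebibliography}

\end{document}
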